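\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtr}{d_{\mathrm{tr}}}

\title{The trace distance between two random mixed quantum states:\\ exact law and asymptotic fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the trace distance between two independent $N\times N$ density matrices, each obtained from a random pure state by tracing out an environment of dimension $M$. We first find the joint eigenvalue density of their difference in all dimensions, allowing unequal weights and unequal environments. We deduce that the trace distance has exactly the law $\Beta(2NM-M^2-1,M^2)$ when $N\ge 2M-1$. Below this sharp threshold its law is a finite mixture of Beta laws, with weights given by one explicit determinant. Next we compute the absolute spectral moments of complex order at finite size, and obtain a single sum for the mean trace distance. Finally, we prove a central limit theorem with explicit variance. It holds if and only if $\min(N,M)\to\infty$, with no condition on $N/M$.
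\end{abstract}

\section{Introduction}

The entanglement of a random bipartite pure state can be described exactly in every dimension. Let $|\psi\rangle$ be uniform on the unit sphere of $\mathcal H_M\otimes\mathcal H_N$, and let $\rho=\Tr_{\mathcal H_M}|\psi\rangle\langle\psi|$. The joint probability density function (PDF) of the eigenvalues of $\rho$ is a simple product \cite{LP,ZS}, and for $N\le M$ the mean entropy is given by Page's formula \cite{Page,FK},
\begin{equation}
\E\,[-\Tr\rho\log\rho]=\sum_{k=M+1}^{NM}\frac1k-\frac{N-1}{2M}.
\end{equation}

For two independent states $\rho_1,\rho_2$ of this kind, the basic question is how well they can be told apart. By Helstrom's theorem \cite{Hel}, the answer is governed by the trace distance $\dtr=\frac12\|\rho_1-\rho_2\|_1$. Mej\'ia, Zapata and Botero \cite{MZB} expressed the joint eigenvalue PDF of $\rho_1-\rho_2$, for $N\le M$, as a differential operator applied to a contour integral. In the limit $N,M\to\infty$ with $c=N/M$ fixed, they found the eigenvalue density and its absolute moments, and concluded that $\dtr$ converges to
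\begin{equation}\label{dinf}
d_\infty(c)=\begin{cases}\dfrac{(c+1)\eta+(4c-2)\varphi}{2\pi c},& c\le 2,\\[2mm] 1-\dfrac1{2c},& c\ge2,\end{cases}
\qquad \varphi=\arcsin\sqrt{\frac c2},\quad \eta=\sqrt{c(2-c)}.
\end{equation}
The value $d_\infty(1)=\frac14+\frac1\pi$ was also found by Pucha\l a, Pawela and \.Zyczkowski \cite{PPZ}. The leading order has since been studied in connection with black holes and many-body chaos \cite{KNR,MM}.

At finite size the closest work is that of Kumar and Sai Charan \cite{KC}. For a weighted difference of two full-rank Wishart matrices they obtained determinantal formulas for the joint PDF and the moments, and they deduced some explicit spectral densities and absolute means for density matrices. The Wishart problem in which the two ranks add up to at most $N$ is a confluent case of a theorem of Forrester, Ipsen and Liu \cite[Theorem 1]{FIL}, and the scalar problem is treated in \cite{For}. To our knowledge, the law of $\dtr$ was available only in special cases, such as $N=2$ \cite{MZB} and $M=1$, and its limiting fluctuations had not been determined.

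The paper is organized as follows. Section \ref{sec:results} states four theorems and two corollaries. Theorem \ref{thm:jpdf}, proved in Section \ref{sec:jpdf}, removes the restriction $N\le M$ from the exact PDF of \cite{MZB} and writes it as a sum of nonnegative terms. This form leads to our central result, Theorem \ref{thm:law}, which gives the exact law of $\dtr$ in all dimensions and is proved in Section \ref{sec:law}. Theorem \ref{thm:mom}, proved in Section \ref{sec:mom}, replaces the asymptotic moment formula of \cite{MZB} by an exact one and yields an analogue of Page's formula. Theorem \ref{thm:clt}, proved in Section \ref{sec:clt}, gives the fluctuations around \eqref{dinf}. Two calculations are left to the Appendix.

\section{Main Results}\label{sec:results}

Let $N\ge2$ and $M_1,M_2\ge1$. Let $\rho_1,\rho_2$ be the reduced states on $\mathcal H_N$ of independent uniform unit vectors in $\mathcal H_{M_1}\otimes\mathcal H_N$ and $\mathcal H_{M_2}\otimes\mathcal H_N$. For $p,q>0$ put
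\begin{equation}
Z=p\rho_1-q\rho_2,\qquad C=\tfrac12\left(p+q-\|Z\|_1\right).
\end{equation}
If $p=q=1$, then $C=1-\dtr$. If $p+q=1$, then $C$ is the least probability of error in discriminating $\rho_1$ from $\rho_2$ with priors $p,q$. We use the abbreviations
\[
L=M_1+M_2,\qquad r=\min(N,L),\qquad n_i=NM_i .
\]
For a list $\lambda$ we write $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$ and $S_\pm=\sum_k(\lambda_k)_\pm$, where $t_\pm=\max(\pm t,0)$. The sublists of positive and of negative entries are $\lambda^+$ and $\lambda^-$. On the spectrum of $Z$ we have $C=p-S_+=q-S_-$. The symbol $(x)_k$ is the rising factorial. A binomial coefficient is a polynomial in its upper index, and vanishes when its lower index is negative.

\subsection{The Exact Joint Eigenvalue Density}

For $0\le a<L$ define the integers
\begin{equation}
A_{ai}=\binom{L-1-a-i}{M_1-a-i},\qquad B_{aj}=\binom{L-1-a-j}{M_2-j},
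\end{equation}
and the piecewise polynomials
\begin{equation}
g_a(t)=\sum_{i=1}^{M_1}A_{ai}\frac{t^{i-1}}{(i-1)!}\quad(t>0),\qquad
g_a(t)=\sum_{j=1}^{M_2}B_{aj}\frac{|t|^{j-1}}{(j-1)!}\quad(t<0).
\end{equation}
We define functions $P_m$, $m\in\mathbb Z$, on the chamber $\lambda_1>\dots>\lambda_r$ as follows. If $N\le L$, they are the coefficients of the Laurent polynomial
\begin{equation}\label{Pdet}
\sum_m P_m(\lambda)z^{-m}=\frac{\Delta(\lambda)}{\prod_{j<N}j!}\,\det\left[z^{a+1-L}g_a(z\lambda_k)\right]_{0\le a<N,\ 1\le k\le N}.
\end{equation}
If $N>L$, the only nonzero one is
\begin{equation}\label{Pprod}
P_{M_1M_2}(\lambda)=\frac{\Delta(\lambda)\Delta(\lambda^+)\Delta(\lambda^-)\prod_k|\lambda_k|^{N-L}}{\prod_{j=N-L}^{N-1}j!\ \prod_{j<M_1}j!\ \prod_{j<M_2}j!}\ \mathbf 1\{\lambda_{M_1}>0>\lambda_{M_1+1}\}.
\end{equation}

\begin{thm}\label{thm:jpdf}
The functions $P_m$ are nonnegative and vanish for $m\le0$. Almost surely $Z$ has exactly $r$ nonzero eigenvalues $\lambda_1>\dots>\lambda_r$, and their joint PDF is
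\begin{equation}\label{jpdf}
\varrho(\lambda)=\frac{\Gamma(n_1)\Gamma(n_2)}{p^{n_1-1}q^{n_2-1}}\ \delta\Big(\sum_k\lambda_k-p+q\Big)\,\mathbf 1\{S_+<p\}\sum_{m\ge1}P_m(\lambda)\frac{(p-S_+)^{m-1}}{(m-1)!}.
\end{equation}
\end{thm}

\subsection{The Exact Law of the Trace Distance}

Define $D(X,Y)=\sum_{k,l}D_{kl}X^kY^l$, for $N\le L$, by
\begin{equation}\label{Ddet}
D(X,Y)=\det\left[(-1)^b\sum_{i=1}^{M_1}A_{ai}\binom{i+b-1}{b}X^{i+b}+\sum_{j=1}^{M_2}B_{aj}\binom{j+b-1}{b}Y^{j+b}\right]_{0\le a,b<N},
\end{equation}
and, for $N\ge L-1$, by
\begin{equation}\label{Dprod}
D(X,Y)=X^{n_1}Y^{n_2}\left(X^{-1}+Y^{-1}\right)^{M_1M_2}.
\end{equation}
We shall see that the two definitions agree where both apply. Recall that $\Beta(a,b)$ has density proportional to $t^{a-1}(1-t)^{b-1}$ on $(0,1)$.

\begin{thm}\label{thm:law}
The $D_{kl}$ are nonnegative integers, and the following hold.

\emph{(a)} If $N\ge M_1+M_2-1$, or if $\min(M_1,M_2)=1$, then
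\begin{equation}\label{beta}
\dtr\sim\Beta\big(NL-M_1M_2-1,\ M_1M_2\big).
\end{equation}

\emph{(b)} In all dimensions, the law of $\dtr$ is the mixture
\begin{equation}\label{mixture}
\binom{NL-2}{n_1-1}^{-1}\sum_{k,l\ge1}D_{kl}\binom{k+l-2}{k-1}\,\Beta\big(k+l-1,\ NL-k-l\big).
\end{equation}

\emph{(c)} In all dimensions and for all $p,q>0$, the density of $C$ at $0<t<\min(p,q)$ is
\begin{equation}\label{helstrom}
\frac{\Gamma(n_1)\Gamma(n_2)}{p^{n_1-1}q^{n_2-1}}\sum_{k,l\ge1}D_{kl}\,\frac{(p-t)^{k-1}}{(k-1)!}\,\frac{(q-t)^{l-1}}{(l-1)!}\,\frac{t^{NL-k-l-1}}{(NL-k-l-1)!}.
\end{equation}
Any remaining mass is at $\min(p,q)$.
\end{thm}

For example, $N=M_1=M_2=2$ gives
\[
D=X^4+Y^4+2(XY^3+X^2Y^2+X^3Y)+2(X^2Y^3+X^3Y^2),
\]
so $\dtr$ has the law $\frac25\Beta(3,4)+\frac35\Beta(4,3)$. This is the classical law of half the distance between two uniform points of the Bloch ball.

\subsection{Absolute Moments at Finite Size}

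In the rest of this section $M_1=M_2=M$, $n=NM$ and $Z=\rho_1-\rho_2$. Put
\begin{equation}
\omega_k(s)=\frac{(s/2)_k\,(1-n)_k}{k!\,(1-n-s/2)_k},\qquad 0\le k\le M .
\end{equation}

\begin{thm}\label{thm:mom}
For all $N\ge2$, $M\ge1$ and $\operatorname{Re}s>0$,
\begin{equation}\label{moments}
\E\Tr|Z|^s=\frac{2M\,\Gamma(s)\Gamma(n)}{\Gamma(n+s)}\sum_{k,i}\omega_k(s)\,\frac{(-s)_i}{i!}\,\frac{(s+2k)_{M-k-i}}{(M-k-i)!}\,\frac{(s+2-2k)_{N-M-1+k-i}}{(N-M-1+k-i)!}.
\end{equation}
The sum runs over the integers $k,i\ge0$ for which all the factorials have nonnegative arguments.
\end{thm}

\subsection{Asymptotic Fluctuations}

With $\varphi$ and $\eta$ as in \eqref{dinf}, define
\begin{equation}\label{sigma}
\sigma^2(c)=\begin{cases}\dfrac{4(2c-1)\varphi^2+4(c+1)\eta\varphi-(c^2-4c+1)\eta^2}{8\pi^2c},&0<c\le2,\\[3mm] \dfrac14-\dfrac1{8c},&c\ge2.\end{cases}
\end{equation}
This function is continuous and positive, and $\sigma^2(c)\sim2c/\pi^2$ as $c\to0$ (see Appendix A).

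\begin{thm}\label{thm:clt}
Along an arbitrary sequence of pairs $(N,M)$, the random variable
\begin{equation}\label{standardized}
\frac{N}{\sigma(N/M)}\,\big(\dtr-d_\infty(N/M)\big)
\end{equation}
converges in law to a standard Gaussian if and only if $\min(N,M)\to\infty$. In that case its mean tends to $0$ and its variance tends to $1$.
\end{thm}

For $N=M$ this gives $N^2\Var\dtr\to\frac1{32}+\frac1{4\pi}+\frac1{4\pi^2}\approx0.136$. The exact value at $N=2$ is already about $0.142$. For $N\gg M\gg1$ the variance is asymptotic to $1/(4N^2)$, which is of smaller order than the bound $O(1/(NM))$ supplied by L\'evy's lemma.

\subsection{Corollaries: The Mean Distance and the Threshold}

At $s=1$ only the terms $i=0,1$ survive in \eqref{moments}. Together with \eqref{beta}, this gives the counterpart of Page's formula.

\begin{corollary}\label{cor:mean}
With $j=N-M-1+k$,
\begin{equation}
\E\,\dtr=\frac1N\sum_{k=0}^M(-1)^j\,\omega_k(1)\left[\binom{M+k}{2k}\binom{2k-3}{j}+\binom{M+k-1}{2k}\binom{2k-3}{j-1}\right].
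\end{equation}
For $N\ge2M-1$ this equals $1-M^2/(2NM-1)$.
\end{corollary}

For instance, the mean is $18/35$ for $N=M=2$ and $592/1105$ for $N=M=3$. The second corollary gives the probability that the two states are almost perfectly distinguishable.

\begin{corollary}\label{cor:tail}
If $2\le N\le2M$, there is a constant $K=K(N,M)>0$ such that
\begin{equation}
\mathbb P(\dtr>1-\epsilon)\sim K\epsilon^{NM-\lfloor N^2/4\rfloor}\qquad(\epsilon\to0).
\end{equation}
Consequently, for $M_1=M_2=M$ the law \eqref{beta} holds if and only if $N\ge2M-1$.
\end{corollary}

\section{The Exact Joint Eigenvalue Density}\label{sec:jpdf}

\subsection{Passing to Wishart matrices}

Let $W_i=G_iG_i^\dagger$, where $G_1,G_2$ are independent standard complex Gaussian matrices of sizes $N\times M_1$ and $N\times M_2$. We may write $W_i=T_i\rho_i$, where $T_i=\Tr W_i$ is Gamma distributed with shape $n_i$ and independent of $\rho_i$. For $\alpha,\beta>0$ set
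\[
H=W_1/\alpha-W_2/\beta,\qquad \Phi(\kappa)=(\alpha-\kappa)^{M_1}(\beta+\kappa)^{M_2}.
\]
Averages over $H$ are then double Laplace transforms of averages over $Z$, a device also used in \cite{LAK}:
\begin{equation}\label{laplace}
\alpha^{-n_1}\beta^{-n_2}\,\E F(H)=\int_0^\infty\!\!\int_0^\infty\frac{p^{n_1-1}q^{n_2-1}}{\Gamma(n_1)\Gamma(n_2)}\,e^{-\alpha p-\beta q}\,\E F(p\rho_1-q\rho_2)\,dp\,dq .
\end{equation}
The next lemma is equivalent to results of \cite{KC} for $N\le\min(M_1,M_2)$ and follows from \cite{FIL} for $N\ge L$. We prove it for all $N$, in a form that displays the dependence on $\alpha$ and $\beta$.

\begin{lemma}\label{lem:wishart}
The matrix $H$ has $r$ nonzero eigenvalues, with joint PDF
\begin{equation}\label{wishart}
\alpha^{n_1}\beta^{n_2}\,e^{-\alpha S_+-\beta S_-}\sum_m P_m(\lambda)\,(\alpha+\beta)^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
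\[
\mathcal B(\kappa,\lambda):=\int_{U(N)} e^{\Tr[\operatorname{diag}(\kappa)U\operatorname{diag}(\lambda)U^\dagger]}\,dU=\prod_{j<N}j!\ \frac{\det[e^{\kappa_j\lambda_k}]}{\Delta(\kappa)\Delta(\lambda)} .
\]
The law of $H$ is unitarily invariant, and its diagonal entries are independent differences of Gamma variables. Hence
\begin{equation}\label{transform}
\E\,\mathcal B(\kappa,\operatorname{spec}H)=\alpha^{n_1}\beta^{n_2}\prod_{j=1}^N\Phi(\kappa_j)^{-1},\qquad-\beta<\operatorname{Re}\kappa_j<\alpha .
\end{equation}
A finite signed measure on spectra is determined by its integrals against $\mathcal B(\kappa,\cdot)$ for imaginary $\kappa$, because these give the Fourier transform of the associated invariant measure on Hermitian matrices. So it is enough to check that \eqref{wishart} satisfies \eqref{transform}. Put $z=\alpha+\beta$.

Let $N\le L$. Expansion at the two poles gives
\begin{equation}\label{partial}
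\frac{w^a}{w^{M_1}(1-w)^{M_2}}=\sum_{i=1}^{M_1}\frac{A_{ai}}{w^i}+\sum_{j=1}^{M_2}\frac{B_{aj}}{(1-w)^j}.
\end{equation}
With $w=(\alpha-\kappa)/z$, this says that
\[
\int_{\mathbb R}e^{\kappa t-\alpha t_+-\beta t_-}\,z^{a+1-L}g_a(zt)\,dt=\frac{(\alpha-\kappa)^a}{\Phi(\kappa)} .
\]
Andr\'eief's identity and $\det[(\alpha-\kappa_j)^a]=\Delta(\kappa)$ now give \eqref{transform}.

Let $N>L$, and append $N-L$ zeros to $\lambda$. Then
\[
\mathcal B(\kappa,(\lambda,0))=\pm\prod_{j=N-L}^{N-1}j!\ \frac{\det[\,e^{\kappa_j\lambda_k}\mid\kappa_j^b\,]}{\Delta(\kappa)\Delta(\lambda)\prod_k\lambda_k^{N-L}},\qquad 0\le b<N-L .
\]
Consider the $L$ functions $\mathbf 1_{t>0}\,t^{i-1}/(i-1)!$, $1\le i\le M_1$, and $\mathbf 1_{t<0}\,|t|^{i'-1}/(i'-1)!$, $1\le i'\le M_2$. Their determinant at the points $\lambda_k$ vanishes unless exactly $M_1$ of the points are positive. In that case it equals $\pm\Delta(\lambda^+)\Delta(\lambda^-)/(\prod_{j<M_1}j!\prod_{j<M_2}j!)$. Andr\'eief's identity therefore gives
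\[
\int\mathcal B\,P_{M_1M_2}\,e^{-\alpha S_+-\beta S_-}d\lambda=\pm\frac{\det[\,(\alpha-\kappa_j)^{-i}\mid(\beta+\kappa_j)^{-i'}\mid\kappa_j^b\,]}{\Delta(\kappa)}=\pm\frac{z^{M_1M_2}}{\prod_j\Phi(\kappa_j)} .
\]
The last step is the confluent form of the Cauchy--Vandermonde identity
\[
\det[\,(x_k-\kappa_j)^{-1}\mid\kappa_j^b\,]=\pm\Delta(x)\Delta(\kappa)\prod_{j,k}(x_k-\kappa_j)^{-1}.
\]
Setting $\kappa=0$ shows that the overall sign is $+$.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{lem:pos}
We have $P_m=0$ for $m\le0$. On each region where the number of positive $\lambda_k$ is fixed, $P_m$ is a finite sum of nonnegative polynomials of degree $NL-m-r$, each homogeneous separately in $\lambda^+$ and in $\lambda^-$.
\end{lemma}

\begin{proof}
We have
\[
\Delta(\lambda)=\Delta(\lambda^+)\Delta(\lambda^-)\prod_{\lambda_i>0>\lambda_j}(\lambda_i+|\lambda_j|).
\]
Expanding the last product writes $\Delta(\lambda)$ as a sum of nonnegative bihomogeneous terms. In view of \eqref{Pprod}, this settles the case $N>L$.

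Let $N\le L$, and let $\mathsf T$ be the $N\times L$ matrix with rows $(A_{aM_1},\dots,A_{a1},B_{a1},\dots,B_{aM_2})$. We claim that its nonzero maximal minors all have the same sign. Put $\phi_{ij}=w^{-i}(1-w)^{-j}$. For $1\le h\le L$, let $\mathcal F_h$ be the list of the functions
\[
\phi_{i0}\ \ (h\le i\le M_1),\qquad \phi_{ij}\ \ (i+j=h,\ 1\le i\le M_1,\ 1\le j\le M_2),\qquad \phi_{0j}\ \ (h\le j\le M_2),
\]
ordered by decreasing $i-j$. It has $L-h+1$ members. Since $\phi_{ij}=\phi_{i,j-1}+\phi_{i-1,j}$, the $k$th member of $\mathcal F_{h+1}$ is, according to its group, the $k$th member of $\mathcal F_h$, the sum of the $k$th and $(k+1)$th, or the $(k+1)$th. The transition matrix is thus bidiagonal, of full rank, with entries $0$ and $1$, and so all its minors are nonnegative. By the Cauchy--Binet formula, the matrix expressing $\mathcal F_h$ in terms of $\mathcal F_1$ has full rank and nonnegative minors.

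For $h=L-N+1$, the list $\mathcal F_h$ is therefore a basis of the space $\{Q\,\phi_{M_1M_2}:\deg Q<N\}$. By \eqref{partial}, the rows of $\mathsf T$ are the coordinates in $\mathcal F_1$ of another basis of this space. A change of basis multiplies all maximal minors by the same nonzero constant, and the claim follows.

Now expand the determinant in \eqref{Pdet} by Cauchy--Binet. The terms are indexed by $I\subset\{1,\dots,M_1\}$ and $J\subset\{1,\dots,M_2\}$, where $|I|$ and $|J|$ are the lengths of $\lambda^+$ and $\lambda^-$. If $\mathsf T_{IJ}$ is the corresponding minor, the term is
\begin{equation}\label{term}
\mathsf T_{IJ}\,z^{-m}\det\left[\frac{(\lambda^+_k)^{i-1}}{(i-1)!}\right]_{i\in I}\det\left[\frac{|\lambda^-_k|^{j-1}}{(j-1)!}\right]_{j\in J},\qquad m=NL-\binom N2-\sum_{i\in I}i-\sum_{j\in J}j .
\end{equation}
In the first determinant both the exponents and the arguments decrease, and in the second both increase. Both are therefore positive generalized Vandermonde determinants. So all nonzero terms have the same sign, which is $+$ because \eqref{wishart} is a PDF. The degree can be read from \eqref{term}. Finally,
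\begin{equation}\label{mbound}
m\ \ge\ M_1M_2-(M_1-|I|)(M_2-|J|)\ \ge\ 1,
\end{equation}
where the first inequality is an equality when $I$ and $J$ consist of the largest available indices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jpdf}}

Let $F$ be a bounded continuous function of the spectrum. Insert
\[
(\alpha+\beta)^{-m}=\int_0^\infty e^{-\alpha t-\beta t}\frac{t^{m-1}}{(m-1)!}\,dt
\]
in \eqref{wishart}. The left side of \eqref{laplace} becomes
\[
\int d\lambda\int_0^\infty dt\ e^{-\alpha(S_++t)-\beta(S_-+t)}\,F(\lambda)\sum_{m\ge1} P_m(\lambda)\frac{t^{m-1}}{(m-1)!}.
\]
Change variables from $(\lambda_r,t)$ to $(p,q)=(S_++t,S_-+t)$. The Jacobian has modulus one, and $p-q=\sum_k\lambda_k$. By uniqueness of Laplace transforms, $\E F(Z)=\int F\varrho\,d\lambda$ for almost every $(p,q)$.

Both sides are continuous in $(p,q)$. For the right side, regard it as an integral over $\lambda_1,\dots,\lambda_{r-1}$ and use dominated convergence: the integrand is bounded with bounded support, locally uniformly in $(p,q)$, and its discontinuities lie in finitely many hyperplanes. So the identity holds for all $(p,q)$. \qed

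\section{The Exact Law of the Trace Distance}\label{sec:law}

\subsection{Proof of Theorem \ref{thm:law}}

Let $\gamma_k$ be the measure $t^{k-1}dt/(k-1)!$ on $(0,\infty)$, and let $\gamma_0$ be the unit mass at $0$. By Lemma \ref{lem:pos} and scaling, the image of $P_m(\lambda)\,d\lambda$ under $\lambda\mapsto(S_+,S_-)$ has the form
\begin{equation}\label{push}
\sum_{k+l=NL-m}\tilde D_{kl}\ \gamma_k\otimes\gamma_l,\qquad \tilde D_{kl}\ge0 .
\end{equation}
It follows that
\[
\sum_{k,l}\tilde D_{kl}X^kY^l=\int e^{-S_+/X-S_-/Y}\sum_mP_m(\lambda)\,d\lambda .
\]
If $N\le L$, use \eqref{Pdet} at $z=1$ and write $\Delta(\lambda)/\prod_{j<N}j!=\det[(-\lambda_k)^b/b!]$. Andr\'eief's identity turns the integral into \eqref{Ddet}.

If $N\ge L-1$, only $m=M_1M_2$ occurs. For $N>L$ this is the definition, and for $N=L$ there is a single minor. For $N=L-1$, the basis $\mathcal F_2$ contains every member of $\mathcal F_1$ other than $\phi_{10}$ and $\phi_{01}$. A nonzero minor must then omit one of these two columns, and the equality case of \eqref{mbound} gives $m=M_1M_2$. Since \eqref{wishart} has total mass one, we obtain
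\[
\sum_{k,l}\tilde D_{kl}\,\alpha^{-k}\beta^{-l}=\alpha^{-n_1}\beta^{-n_2}(\alpha+\beta)^{M_1M_2},
\]
which is \eqref{Dprod}. Thus $\tilde D_{kl}=D_{kl}$ in every case, and these numbers are nonnegative integers.

Now integrate \eqref{jpdf} using \eqref{push} and $C=p-S_+=q-S_-$. The terms with $k,l\ge1$ give \eqref{helstrom}. The other terms correspond to semidefinite $Z$, for which $C=\min(p,q)$. This proves (c). If $p=q=1$, then $Z$ is traceless and almost surely nonzero, so there is no atom. Putting $\dtr=1-t$ and normalizing each term of \eqref{helstrom} gives (b).

In \eqref{mixture} the Beta parameters are $NL-m-1$ and $m$, so (a) follows when $N\ge L-1$. By symmetry it remains to treat $M_2=1$ with $N<L$. Here $\mathcal F_{L-N+1}$ contains the first $N-1$ members of $\mathcal F_1$, so every nonzero minor contains the first $N-1$ columns. If $J\ne\emptyset$, the equality case of \eqref{mbound} again gives $m=M_1M_2$. The terms with $J=\emptyset$ have $l=0$ and do not enter \eqref{mixture}. \qed

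\subsection{Proof of Corollary \ref{cor:tail}}

By \eqref{mixture}, the exponent is the least $m$ among the nonzero terms \eqref{term} with $I,J\neq\emptyset$. By \eqref{mbound},
\[
m\ge NM-|I||J|\ge NM-\lfloor N^2/4\rfloor .
\]
Equality holds when $I$ and $J$ consist of the $\lceil N/2\rceil$ and the $\lfloor N/2\rfloor$ largest indices. The corresponding minor is nonzero. Otherwise some nonzero polynomial $Q$ of degree less than $N$ would vanish to order $\lceil N/2\rceil$ at $0$ and to order $\lfloor N/2\rfloor$ at $1$. For $N\le2M-2$ the exponent is less than $M^2$, which excludes \eqref{beta}. \qed

\section{Absolute Moments at Finite Size}\label{sec:mom}

From now on $M_1=M_2=M$ and $n=NM$.

\subsection{Exponential moments}

The following formula is of Br\'ezin--Hikami type \cite{BH}. We derive it with the difference operator method of \cite{BC,GS}.

\begin{lemma}\label{lem:exp}
Let $\xi_1,\dots,\xi_\ell\in\mathbb C\setminus\{0\}$, and let $\min(\alpha,\beta)=R_0>R_1>\dots>R_\ell>0$ satisfy $R_{i-1}-R_i>\max_j|\xi_j|$. Then, with $u_i$ running over the circle $|u_i|=R_i$,
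\begin{multline}\label{exp}
\E\prod_{i=1}^\ell\Tr e^{\xi_iH}=\oint\!\cdots\!\oint\ \prod_{i<j}\left(1+\frac{\xi_i\xi_j}{(u_i-u_j+\xi_i)(u_i-u_j-\xi_j)}\right)\\
\times\prod_{i=1}^\ell\frac{\Phi(u_i)}{\Phi(u_i+\xi_i)}\left(1+\frac{\xi_i}{u_i}\right)^N\frac{du_i}{2\pi\mathrm i\,\xi_i}.
\end{multline}
\end{lemma}

\begin{proof}
The operator $\mathcal D_\xi F(\kappa)=\Delta(\kappa)^{-1}\sum_j(\Delta F)(\kappa+\xi e_j)$ multiplies $\mathcal B(\kappa,\lambda)$ by $\sum_ke^{\xi\lambda_k}$. If $g(u+\xi)/g(u)$ is analytic on a disc containing the $\kappa_j$, the residue theorem gives
\[
\mathcal D_\xi\prod_jg(\kappa_j)=\oint\frac{g(u+\xi)}{g(u)}\prod_j\left[g(\kappa_j)\,\frac{u+\xi-\kappa_j}{u-\kappa_j}\right]\frac{du}{2\pi\mathrm i\,\xi}.
\]
The integrand is again a product over $j$, so the step can be repeated on a smaller circle. Apply $\mathcal D_{\xi_1},\dots,\mathcal D_{\xi_\ell}$ to \eqref{transform} in turn, and let $\kappa\to0$.
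\end{proof}

\subsection{The positive part of $H$}

We sum over the dimension, as Harer and Zagier did for Gaussian matrices \cite{HZ}. Square brackets denote the extraction of a Taylor coefficient. Put
\begin{equation}\label{zeta}
\zeta=\frac{\tau(1-w)^2}{(1-w\tau)^2},\qquad\text{so that}\qquad 1-\zeta=\frac{(1-\tau)(1-w^2\tau)}{(1-w\tau)^2}.
\end{equation}

\begin{lemma}\label{lem:gf}
Let $\alpha=1-\theta$, $\beta=1+\theta$ and $y=1-\theta^2$, with $-1<\theta<1$. For $s>0$,
\begin{equation}\label{gf}
\E\Tr H_+^s=M\,\Gamma(s)\,y^{-s}\,[w^{N-1}\tau^M]\ \frac1{(1-w)^{s+2}}\left(\frac{1-w\tau}{1-\tau}\right)^s\left(\theta+\sqrt{1-y\zeta}\right)^s .
\end{equation}
\end{lemma}

\begin{proof}
For every $N\geq1$, Lemma \ref{lem:exp} expresses $E_N(\xi)=\E\Tr e^{\xi H}$ as a residue at $u=0$. It is a rational function of $\xi$ with poles only at $\alpha$ and $-\beta$. On the imaginary axis it is the Fourier transform of the mean counting measure of the eigenvalues, and hence bounded. So it is a constant plus its two principal parts. These are the transforms of the parts of that measure on $\{0\}$, $(0,\infty)$ and $(-\infty,0)$. The density on $(0,\infty)$ is thus $-\Res_{\xi=\alpha}e^{-\xi t}E_N(\xi)$, and
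\[
\E\Tr H_+^s=-\Gamma(s+1)\Res_{\xi=\alpha}\xi^{-s-1}E_N(\xi).
\]
Keep $\xi$ on a small circle about $\alpha$ and $u$ on a smaller circle about $0$. For small $w$ we sum the geometric series in $N$, whose term $N=0$ integrates to zero, and take the residue at $u=w\xi/(1-w)$. This gives
\[
\sum_{N\ge1}w^NE_N(\xi)=\frac{w}{(1-w)^2}\,\frac{\Phi(wv)}{\Phi(v)},\qquad v=\frac{\xi}{1-w}.
\]
Here $\Phi(wv)/\Phi(v)=\tau^{-M}$, where $\tau=(y-2\theta v-v^2)/(y-2\theta wv-w^2v^2)$ is a local coordinate at $v=\alpha$. Since $-s\,v^{-s-1}dv=d(v^{-s})$,
\[
\sum_{N\ge1}w^N\,\E\Tr H_+^s=\frac{\Gamma(s)\,w}{(1-w)^{s+2}}\,\Res_{\tau=0}\tau^{-M}d(v^{-s})=\frac{M\,\Gamma(s)\,w}{(1-w)^{s+2}}\,[\tau^M]\,v^{-s}.
\]
Solving the quadratic equation for $v$ gives
\[
\frac1v=\frac{1-w\tau}{1-\tau}\cdot\frac{\theta+\sqrt{1-y\zeta}}{y},
\]
and \eqref{gf} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mom}}

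Both sides of \eqref{moments} are analytic for $\operatorname{Re}s>0$, so we may take $s>0$. By \eqref{laplace}, the function $\mathcal L(\theta)=y^{-n}\,\E\Tr H_+^s$ extends analytically to $|\operatorname{Re}\theta|<1$, where \eqref{gf} continues to represent it. On the imaginary axis it is the Fourier transform of a continuous function of $p-q$. We check below that it is integrable there. Fourier inversion at $p-q=0$ then gives, for $Z=\rho_1-\rho_2$,
\begin{equation}\label{inversion}
\frac1{2\pi}\int_{\mathbb R}\mathcal L(\mathrm it)\,dt=\frac{\Gamma(2n+s-1)}{2^{2n+s-1}\,\Gamma(n)^2}\ \E\Tr Z_+^s .
\end{equation}

As $\zeta$ is divisible by $\tau$, only the powers $\zeta^k$ with $k\le M$ contribute to \eqref{gf}. We therefore need the Taylor polynomial of degree $M$, at $\zeta=0$, of
\[
I(\zeta)=\int_{\mathbb R}\frac{\big(\mathrm it+\sqrt{1-(1+t^2)\zeta}\big)^s}{(1+t^2)^{n+s}}\,dt
=\int_{-\pi/2}^{\pi/2}\cos^{2n+s-2}\vartheta\,\Big(\mathrm i\sin\vartheta+\sqrt{\cos^2\vartheta-\zeta}\Big)^s d\vartheta ,
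\]
where $-1\le\zeta\le0$. The $k$th derivative in $\zeta$ of the last factor is $O(\cos^{-2k}\vartheta)$, and $2n-2\ge2M$. So we may differentiate $M$ times under the integral, and $\mathcal L(\mathrm it)$ is integrable.

The last factor equals $(1-\zeta)^{s/2}e^{\mathrm is\psi}$, where $\sin\psi=\sin\vartheta/\sqrt{1-\zeta}$. Its imaginary part is odd in $\vartheta$. Integrating $\cos s\psi={}_2F_1(\frac s2,-\frac s2;\frac12;\sin^2\psi)$ term by term, we find
\[
\frac{I(\zeta)}{I(0)}=(1-\zeta)^{s/2}\,\frac{f\big(1/(1-\zeta)\big)}{f(1)},\qquad f(x)={}_2F_1\left(\tfrac s2,-\tfrac s2;n+\tfrac s2;x\right).
\]
Gauss's summation theorem gives
\[
\frac{f^{(k)}(1)}{f(1)}=(-1)^k\,\frac{(s/2)_k(-s/2)_k}{(1-n-s/2)_k},\qquad k\le M .
\]
Up to order $M$, the function $f(x)/f(1)$ thus has the expansion ${}_2F_1(\frac s2,-\frac s2;1-n-\frac s2;1-x)$, and no denominator vanishes up to that order. Here $1-x=\zeta/(\zeta-1)$, so Pfaff's transformation, applied to the truncated series, yields
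\[
\frac{I(\zeta)}{I(0)}=(1-\zeta)^s\sum_{k=0}^M\omega_k(s)\zeta^k+o(\zeta^M).
\]
Cauchy's beta integral gives
\[
I(0)=\int_{\mathbb R}\frac{dt}{(1-\mathrm it)^{n+s}(1+\mathrm it)^n}=\frac{2\pi\,\Gamma(2n+s-1)}{2^{2n+s-1}\,\Gamma(n)\Gamma(n+s)} .
\]
By symmetry $\E\Tr|Z|^s=2\,\E\Tr Z_+^s$. Combining these facts with \eqref{zeta}, \eqref{gf} and \eqref{inversion}, we get
\[
\E\Tr|Z|^s=\frac{2M\,\Gamma(s)\Gamma(n)}{\Gamma(n+s)}\sum_{k=0}^M\omega_k(s)\,[w^{N-1}\tau^{M-k}]\ \frac{(1-w^2\tau)^s}{(1-w\tau)^{s+2k}\,(1-w)^{s+2-2k}} .
\]
Expanding the three binomials gives \eqref{moments}. \qed

\section{Asymptotic Fluctuations}\label{sec:clt}

For $N\ge2M$, Theorem \ref{thm:clt} will follow from the Beta law. The first three subsections treat the other range. In them we assume
\begin{equation}\label{regime}
N<2M,\qquad N\to\infty,\qquad N/M\to c\in[0,2],
\end{equation}
and we take $\alpha=\beta=\sqrt{2n}$, so that $H=(W_1-W_2)/\sqrt{2n}$.

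\subsection{Polynomial statistics}

For $c>0$, the conclusions of this subsection belong to the theory of second order freeness \cite{CMSS}. We derive them directly in order to include $c=0$.

In \eqref{exp}, take $|\xi_i|=1$ and replace $u_i$ by $Nu_i$, the new variables running over fixed distinct circles inside $|u|<\frac12$. Uniformly on these circles,
\[
\frac{\Phi(Nu)}{\Phi(Nu+\xi)}\left(1+\frac\xi{Nu}\right)^N\longrightarrow e^{\xi x(u)},\qquad x(u)=\frac1u+\frac{u}{1-cu^2/2}.
\]
Expand the product over $i<j$ as a sum over graphs on $\{1,\dots,\ell\}$. The integrals factor over connected components, so the joint cumulant of the $\Tr e^{\xi_iH}$ is the sum over connected graphs. Each vertex contributes $O(N)$ and each edge $O(N^{-2})$. The cumulant is therefore $O(N^{2-\ell})$. Extracting Taylor coefficients in the $\xi_i$ by Cauchy's formula has two consequences.

First, for a real polynomial $f$, the variable $\Tr f(H)-\E\Tr f(H)$ converges in law and in moments to a centred Gaussian of variance
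\begin{equation}\label{Vf}
V(f)=\oint\!\oint\frac{f(x(u))f(x(v))}{(u-v)^2}\frac{du\,dv}{(2\pi\mathrm i)^2}
=\frac1{8\pi^2}\oint\!\oint\left(\frac{f(x(u))-f(x(v))}{u-v}\right)^2du\,dv .
\end{equation}

Second, $N^{-1}\E\Tr H^k\to(k+1)^{-1}\Res_{u=0}x(u)^{k+1}$. These limits grow at most geometrically, so they are the moments of a compactly supported law $\mu$. Up to scale, it is the law found in \cite{MZB} if $c>0$ and the semicircle if $c=0$. By Lagrange inversion its Cauchy transform satisfies $x(G(z))=z$, that is, $(zG-1)(1-cG^2/2)=G^2$. If $\mu$ had an atom of mass $a>0$ at the origin, letting $z\to0$ along the imaginary axis would give $(1-a)c=2$. Since $c\le2$,
\begin{equation}\label{noatom}
\mu(\{0\})=0 .
\end{equation}

\subsection{The trace norm of $H$}

We pass from polynomials to $|x|$ by a variance bound, in the manner of \cite{AZ}. Let $g(x)=|x|-f(x)$ with $f$ a polynomial. The function $\Tr g(H)$ of $(G_1,G_2)$ is locally Lipschitz, and $H$ is almost surely invertible. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality give
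\[
\Var\Tr g(H)\le\frac1n\,\E\Tr\big[g'(H)^2(W_1+W_2)\big]\le\Big(\frac8N\,\E\Tr g'(H)^4\Big)^{1/2},
\]
because $\E\Tr(W_1+W_2)^2=2NM(N+2M)\le8NM^2$. By \eqref{noatom}, the right side tends to $\big(8\int(\sgn-f')^4d\mu\big)^{1/2}$.

Fix a large interval containing the support of $\mu$. Choose polynomials $f_k$ with $f_k(0)=0$ whose derivatives are uniformly bounded on this interval and converge there to $\sgn$ away from $0$. For $f=f_k$ the last limit tends to zero as $k\to\infty$. Hence $V_c=\lim_kV(f_k)$ exists, and
\begin{equation}\label{cltH}
\Tr|H|-\E\Tr|H|\ \Longrightarrow\ \mathcal N(0,V_c),\qquad \Var\Tr|H|\to V_c .
\end{equation}
This holds along every sequence satisfying \eqref{regime}, so a diagonal argument shows that $V_c$ is continuous on $[0,2]$. In Appendices A and B we show that
\begin{align}
V_c&=\frac{4(2c-1)\varphi^2+4(c+1)\eta\varphi+3\eta^2}{2\pi^2c}\qquad(0<c<2),\label{Vc}\\
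\E\Tr|H|&=\sqrt{2n}\ d_\infty(N/M)+O(N^{-1/2}).\label{meanH}
\end{align}

\subsection{Fixing the traces}

Put $T=T_1+T_2$ and $\Theta=(T_1-T_2)/T$. Then $T,\Theta,\rho_1,\rho_2$ are independent, and $\E\Theta^2=1/(2n+1)$. With $Z=\rho_1-\rho_2$ and $\Sigma=\rho_1+\rho_2$, define the convex function $\chi(\theta)=\frac12\|Z+\theta\Sigma\|_1$. It satisfies
\begin{equation}\label{link}
\chi(0)=\dtr,\qquad \Tr|H|=T\chi(\Theta)/\sqrt{2n}.
\end{equation}
For $|\theta|\le1$, $\chi(\theta)$ is a Lipschitz function of two unit vectors of $\mathbb C^n$, with an absolute Lipschitz constant. By concentration on spheres \cite{Led}, there is an absolute constant $K$ such that
\begin{equation}\label{levy}
\mathbb P\big(\sqrt n\,|\chi(\theta)-\E\chi(\theta)|>t\big)\le Ke^{-t^2/K}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Under \eqref{regime}, $\sqrt n\ \E|\chi(\Theta)-\chi(0)|\to0$.
\end{lemma}

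\begin{proof}
Since $Z$ is almost surely invertible, $\chi'(0)$ exists. Let $e(\theta)=\chi(\theta)-\chi(0)-\theta\chi'(0)$, which is nonnegative. For $\delta>0$, let $f(x)=|x|$ if $|x|\ge\delta$ and $f(x)=(x^2+\delta^2)/(2\delta)$ otherwise. Then $|x|\le f(x)\le|x|+\frac\delta2\mathbf 1_{|x|<\delta}$. The function $x^2/(2\delta)-f(x)$ is convex, and so is the corresponding trace function. Therefore
\[
2\chi(\theta)\le\Tr f(Z+\theta\Sigma)\le\Tr f(Z)+\theta\Tr[f'(Z)\Sigma]+\frac{\theta^2}{2\delta}\Tr\Sigma^2 .
\]
Exchanging $\rho_1$ and $\rho_2$ shows that $\chi'(0)$ and $\Tr[f'(Z)\Sigma]$ have mean zero. Also $\E\Tr\rho_1^2=(N+M)/(n+1)\le3/N$, so $\E\Tr\Sigma^2\le12/N$. Taking $\delta=R/(N\sqrt n)$ with $R>0$ fixed, we obtain
\begin{equation}\label{ebound}
\sqrt n\ \E\,e(\theta)\le\frac R4\,\nu_R+\frac{3n\theta^2}{R},
\end{equation}
where $\nu_R$ is the mean fraction of eigenvalues of $Z$ in $(-\delta,\delta)$.

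We have $\E\Tr(H-\sqrt{n/2}\,Z)^2=\E\Tr\rho_1^2\to0$, so the mean spectral distribution of $\sqrt{n/2}\,Z$ also tends to $\mu$. Since $\sqrt n\,\delta\to0$, \eqref{noatom} gives $\nu_R\to0$. As $R$ is arbitrary, \eqref{ebound} shows that $\sqrt n\,\E\,e(\Theta)\to0$, and that $\sqrt n\,\E\,e(a/\sqrt n)\to0$ for each fixed $a>0$. For $\theta=a/\sqrt n$, write
\[
\theta\chi'(0)=[\chi(\theta)-\E\chi(\theta)]-[\chi(0)-\E\chi(0)]-[e(\theta)-\E\,e(\theta)] .
\]
By \eqref{levy}, $\limsup\E|\chi'(0)|=O(1/a)$, and hence $\E|\chi'(0)|\to0$. The lemma now follows from $\chi(\Theta)-\chi(0)=e(\Theta)+\Theta\chi'(0)$ and independence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Suppose that $\min(N,M)\to\infty$. Passing to subsequences, we may assume either that $N\ge2M$ throughout or that \eqref{regime} holds.

In the first case both parameters in \eqref{beta} tend to infinity, so the standardized Beta variable is asymptotically Gaussian. Its mean and variance are
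\[
1-\frac{M^2}{2n-1}=d_\infty(N/M)+O(N^{-2}),\qquad \frac{M^2(2n-1-M^2)}{2n(2n-1)^2}\sim\frac{\sigma^2(N/M)}{N^2}.
\]
As $\sigma^2\ge3/16$ in this range, all the assertions follow.

In the second case, \eqref{link} and Lemma \ref{lem:transfer} give $\Tr|H|-T\dtr/\sqrt{2n}\to0$ in $L^1$. Put $U=\sqrt{2n}\,(\dtr-d_\infty(N/M))$. By \eqref{meanH}, $\E U\to0$. By \eqref{levy}, $U^2$ is uniformly integrable, and $\dtr\to d_\infty(c)$ in probability, where $d_\infty(0)=0$. Thus
\[
\Tr|H|-\E\Tr|H|=U+d_\infty(c)\,\frac{T-2n}{\sqrt{2n}}+o_{\mathbb P}(1).
\]
The first two terms on the right are independent, and the second converges to $\mathcal N(0,d_\infty(c)^2)$. Dividing characteristic functions and using \eqref{cltH}, we find that $U$ converges to $\mathcal N(0,V_c-d_\infty(c)^2)$. Substitution of \eqref{dinf} and \eqref{Vc} gives
\[
V_c-d_\infty(c)^2=2\sigma^2(c)/c .
\]
By continuity this also holds at $c=2$, and at $c=0$ with the value $4/\pi^2$. It is positive on $[0,2]$. Since $2n/N^2=2M/N$, the assertions follow again.

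Conversely, suppose that $\min(N,M)$ is bounded along a subsequence. If $N\le2M$ infinitely often along it, then for these terms $N$ is bounded, and so is $d_\infty/\sigma$. Since $\dtr\ge0$, the variables \eqref{standardized} are then bounded below by a constant. Otherwise $N>2M$ eventually, $M$ is bounded and $N(1-d_\infty)=M/2$. Since $\dtr\le1$, they are then bounded above. In neither case can the limit be a standard Gaussian. \qed

\section{Conclusions}

We have found the exact law of the trace distance, and of the Helstrom error, for two induced random states in all dimensions. The mechanism is that the Wishart density \eqref{wishart} depends on the two scales only through a normalizing factor, an exponential and powers of $\alpha+\beta$. Each such power becomes one Beta law when the traces are fixed. For equal environments and weights we have also obtained the exact absolute moments, and Gaussian fluctuations over the whole range in which they can occur. We have not estimated the rate of convergence in Theorem \ref{thm:clt}, nor treated the fluctuations of the operator norm distance.

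\section{Appendix}

\subsection{Appendix A}

We prove \eqref{Vc}. Let $0<c<2$ and $t=\tan\varphi=\sqrt{c/(2-c)}$. Rescaling both variables in \eqref{Vf} by $\sqrt{2/c}$ replaces $x$ by $X/\sqrt{2c}$, where
\[
X(u)=\frac cu-\frac1{u-1}-\frac1{u+1}=(2-c)\,\frac{u^2+t^2}{u(1-u^2)} .
\]
This function is real on the curve $\mathcal C$ given in polar coordinates $u=Re^{\mathrm i\vartheta}$ by
\[
(2-c)R^4+2(1+c\cos2\vartheta)R^2=c .
\]
For each $\vartheta$ there is exactly one positive root $R$, and it is simple. So $\mathcal C$ is a smooth curve, star-shaped about $0$. It passes through $\pm\mathrm it$ and leaves $\pm1$ outside. Let $\mathcal C_+$ be its right half, running from $-\mathrm it$ to $\mathrm it$. Then $X>0$ on the interior of $\mathcal C_+$, and $X<0$ on the interior of $-\mathcal C_+$.

Move both contours in the second form of \eqref{Vf} to $\mathcal C$. We may suppose that the interval used to choose the $f_k$ contains $X(\mathcal C)/\sqrt{2c}$. The difference quotients are then uniformly bounded, so $V_c$ is given by the same integral with $f(x)=|x|$. Now $(|a|-|b|)^2=(a-b)^2+4ab\,\mathbf 1_{ab<0}$, and $V(f)=1$ for $f(x)=x$. Hence
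\[
V_c=1+\frac{\mathcal J}{2\pi^2c},\qquad \mathcal J=\int_{\mathcal C_+}\int_{\mathcal C_+}\frac{X(u)X(v)}{(u+v)^2}\,du\,dv .
\]

Let $\Lambda(u)=\int_{\mathcal C_+}dv/(u+v)$, so that $\Lambda'(u)=-2\mathrm it/(u^2+t^2)$. The integrals of $1/v$ and $1/(v\pm1)$ over $\mathcal C_+$ are $\mathrm i\pi$ and $\pm2\mathrm i\varphi$. Partial fractions therefore give
\[
\int_{\mathcal C_+}\frac{X(v)\,dv}{(u+v)^2}=\frac{\mathrm i\pi c}{u^2}-\frac{8\mathrm i\varphi\,u}{(1-u^2)^2}+(X\Lambda)'(u).
\]
Multiply by $X(u)$ and integrate. Since $X^2\Lambda$ tends to zero at the endpoints, $\int X(X\Lambda)'=\frac12\int X^2\Lambda'$. Three rational integrals remain. The first follows from partial fractions, and the other two from the substitution $u=\mathrm i\tan\vartheta$ in their antiderivatives:
\begin{gather*}
\int_{\mathcal C_+}\frac{X}{u^2}\,du=2\pi\mathrm i,\qquad
\int_{\mathcal C_+}\frac{uX}{(1-u^2)^2}\,du=\frac{\mathrm i}4\big[(4c-2)\varphi+(c+1)\eta\big],\\
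\frac12\int_{\mathcal C_+}X^2\Lambda'\,du=t(2-c)^2\big[(1+3t^2)\varphi+3t\big]=2(c+1)\eta\varphi+3\eta^2 .
\end{gather*}
Thus $\mathcal J=-2\pi^2c+4(2c-1)\varphi^2+4(c+1)\eta\varphi+3\eta^2$, which is \eqref{Vc}.

Finally, the numerator in the first line of \eqref{sigma} vanishes at $c=0$, and its derivative in $c$ is
\[
2(2\varphi+\eta)^2+4(2-c)\eta^2 .
\]
This is positive on $(0,2]$ and asymptotic to $32c$ as $c\to0$. So $\sigma^2>0$ and $\sigma^2(c)\sim2c/\pi^2$.

\subsection{Appendix B}

We prove \eqref{meanH}. Set $s=1$ and $\theta=0$ in \eqref{gf}, and use $M[\tau^M]F=[\tau^{M-1}]\partial_\tau F$. This gives
\[
\E\|W_1-W_2\|_1=[w^{N-1}\tau^{M-1}]\ \frac{1+w}{(1-w)^2}\,(1-w^2\tau)^{-1/2}(1-\tau)^{-3/2}=\sum_{k=0}^{M-1}b_k\,(2N-4k-1)_+,
\]
where
\[
b_k=\frac2\pi\,\frac{\Gamma(k+\frac12)\,\Gamma(M-k+\frac12)}{\Gamma(k+1)\,\Gamma(M-k)} .
\]
The generating function also gives $\sum_kb_k=M$ and $\sum_kkb_k=M(M-1)/4$. Consequently
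\begin{equation}\label{discrete}
\E\|W_1-W_2\|_1=2NM-M^2+4\sum_{k=0}^{M-1}b_k\left(k+\tfrac14-\tfrac N2\right)_+ .
\end{equation}
Let $b(x)=\frac2\pi\sqrt{(M-x)/x}$. Let $g(x)=b(x)(x-N/2)$ for $N/2\le x\le M$, and $g(x)=0$ for $x<N/2$. The substitution $x=M\sin^2\vartheta$ shows that
\begin{equation}\label{continuous}
2n\,d_\infty(N/M)=2NM-M^2+4\int_0^Mg(x)\,dx .
\end{equation}

The term $k=0$ in \eqref{discrete} vanishes. For $1\le k\le M-1$, Stirling's formula gives
\[
b_k=b(k+\tfrac14)\big(1+O(k^{-2}+(M-k)^{-2})\big).
\]
Since $g(x)\le\sqrt{x(M-x)}$, the sum in \eqref{discrete} equals $\sum_kg(k+\frac14)+O(\sqrt M)$.

By the midpoint rule, $\sum_kg(k+\frac14)$ differs from $\int_0^{M-1/4}g$ by at most the total variation of $g'$ on $[0,M-\frac14]$. The jump of $g'$ at $N/2$ is $b(N/2)=O(\sqrt M)$, and beyond that point
\[
|g''(x)|=O\big(\sqrt M\,(x^{-3/2}+(M-x)^{-3/2})\big).
\]
So the total variation is $O(\sqrt M)$, as is $\int_{M-1/4}^Mg$. Thus \eqref{discrete} and \eqref{continuous} differ by $O(\sqrt M)$, and division by $\sqrt{2n}$ gives \eqref{meanH}.

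\end{document}
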